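\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exceptional collections on toroidal blowups of surfaces}
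\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a toroidal birational morphism of smooth projective complex surfaces. We prove the Bondal--Polishchuk conjecture for the null category of $f$: any two of its full exceptional collections are related by mutations and shifts. The length of the collections is arbitrary, their members are arbitrary complexes, and the exceptional locus may contain curves of any negative self-intersection number.

The proof converts an exceptional collection into a factorization into Dehn twists. It then finds the required mutations by moving a pencil of pseudoholomorphic conics. The conjecture for the whole derived category of a toric surface is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $G_r=\Z^r\rtimes\Br_r$ acts by shifts and mutations on the full exceptional collections of length $r$ of a triangulated category. The basic question about their classification is whether this action produces all of them from a single one.

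\begin{conjecture}[{\cite[Conjecture 2.2]{BP}}]\label{cj:BP}
The action of $G_r$ on the set of full exceptional collections is transitive.
\end{conjecture}

In this generality the answer is no. Counterexamples were found among gentle algebras by Chang, Haiden and Schroll \cite{CHS}, and among smooth projective threefolds by Nordskova \cite{No}. For surfaces, on the other hand, one has the following.

\begin{theorem}[\cite{KO,IOU}]\label{th:known}
Conjecture \ref{cj:BP} holds for $\D(X)$ if $X$ is a del Pezzo surface or the Hirzebruch surface $\Sigma_2$.
\end{theorem}

Both proofs begin by classifying the exceptional objects. On a del Pezzo surface they are shifts of sheaves. On $\Sigma_2$ they are complexes of unbounded amplitude, which Ishii, Okawa and Uehara turn into sheaves by spherical twists along the $(-2)$-curve. This strategy stops at a smooth rational curve $C$ with $C^2\le-3$. The anticanonical class is negative on $C$, and line bundles on $C$ are not spherical, so they provide no twists with which to shorten a complex.

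The aim of this paper is to prove transitivity in the presence of such curves, without classifying exceptional objects first. We work with the part of the derived category which is created by blowing up. A birational morphism $f\colon X\to Y$ of smooth projective surfaces gives a semiorthogonal decomposition
\[
\D(X)=\langle\cN_f,\ f^*\D(Y)\rangle,\qquad \cN_f=\{E\in\D(X)\mid f_*E=0\}.
\]
If $f$ consists of $r$ blowups, then the \emph{null category} $\cN_f$ has a full exceptional collection of length $r$ \cite{Or1}. We call $f$ \emph{toroidal} if at each of its fundamental points there are local coordinates $x,y$ such that $f$ is obtained by successively blowing up nodes of the reduced total transform of $\{xy=0\}$. Toric birational morphisms are examples. Every chain of smooth rational curves with self-intersection numbers at most $-2$ occurs in the exceptional locus of such an $f$.

\begin{theorem}[MAIN THEOREM]\label{th:main}
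Conjecture \ref{cj:BP} holds for $\cN_f$ for every toroidal birational morphism $f$.
\end{theorem}

\begin{corollary}\label{cr:global}
Let $f\colon X\to Y$ be toroidal, where $Y$ is a del Pezzo surface or $\Sigma_2$. The full exceptional collections of $\D(X)$ which contain the pullback of a full exceptional collection of $\D(Y)$ lie in a single orbit.
\end{corollary}

The main step is the topological Theorem \ref{th:destab}. It says that if a mapping class of a planar surface is a positive stabilization, then every factorization of it into positive Dehn twists becomes a stabilization after Hurwitz moves.

\begin{remark}
We comment on earlier work and on the origin of the ideas.
\begin{itemize}
\item Null categories, and the quasi-hereditary algebras attached to them, are studied in \cite{BB,KK}. Their admissible subcategories are the subject of \cite{Kri}, which we do not use. The chain $(-2,\dots,-2,-1)$ corresponds to the Auslander algebra of $\C[x]/(x^r)$. Hille and Ploog \cite{HP} classified the full exceptional collections of \emph{modules} over it.
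\item Further positive results on Conjecture \ref{cj:BP} concern line bundles on very general blowups of $\PP^2$ in at most nine points \cite{Kr} and gentle algebras of genus zero \cite{CS}.
\item The passage from exceptional collections to Dehn twists on a punctured torus comes from mirror symmetry \cite{LP,HK}. That it applies to \emph{all} exceptional collections rests on Opper's classification of spherical objects \cite{Op}.
\item The idea of destabilizing by moving the base locus of a pseudoholomorphic pencil is due to Orevkov \cite{Ore}, who used lines in $\PP^2$. See \cite{Iso} for recent results on Hurwitz orbits of braids. Theorem \ref{th:destab} is closely related to the correspondence between planar Lefschetz fibrations and symplectic fillings \cite{We,LVW}, and it may be known to experts. We prove it directly, because we need Hurwitz equivalence without global conjugation.
\end{itemize}
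\end{remark}

\subsection{Summary of each section and structure of the paper}

In Section \ref{sc:prelim} we attach curves on a punctured torus to exceptional objects, and recall Gromov's theorem on $\PP^1\times\PP^1$.

Section \ref{sc:destab} contains the proof of Theorem \ref{th:destab}. We realize a given factorization by sections of the pencil $xy=c$, with a prescribed shape near infinity. We then deform the pencil to $xy+\eps(x+y)=c$, bending its members into pseudoholomorphic curves so that each of them still meets each section once. For large $\eps$ the singular member leaves the region in which the sections are unknown, and this gives the destabilization.

In Section \ref{sc:transitive} we deduce Theorem \ref{th:main} by induction on $r$.

\subsection{Some words on future directions}

Theorem \ref{th:main} falls short of Conjecture \ref{cj:BP} for $\D(X)$, even when $X$ is toric. For $\D(X)$ the curves attached to a collection fill the torus, and one needs the analogue of Theorem \ref{th:destab} in genus one. The base points of a pencil of genus one curves are constrained by Abel's theorem, so such pencils need not survive a change of the almost complex structure. We have not overcome this difficulty. General non-toroidal morphisms also lie outside our method, which needs a nodal anticanonical curve.

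\subsection{Notation and convention}

We work over $\C$. We write $\D(X)$ for the bounded derived category of coherent sheaves, and all functors are derived. The left mutation of an exceptional pair $(E,F)$ is $(L_EF,E)$, where $L_EF=\Cone(\RHom(E,F)\otimes E\to F)$. The twist by a spherical object $G$ is denoted by $T_G$.

Mapping class groups are pure and fix boundaries pointwise; our reference is \cite{FM}. Curves on a real surface are taken up to isotopy, $\tau_c$ is the right-handed Dehn twist about $c$, and $I(-,-)$ is the geometric intersection number. \emph{Hurwitz equivalence} of tuples of curves is generated by the moves $(c,c')\mapsto(\tau_c(c'),c)$ on adjacent entries.

\section{Preliminaries}\label{sc:prelim}

\subsection{Restriction to an anticanonical cycle}

Let $X$ be a smooth projective toric surface with boundary $i\colon D=D_1+\dots+D_n\hookrightarrow X$. The following lemma is well known; compare \cite{ST,HS}.

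\begin{lemma}\label{lm:restriction}
Let $(E_1,\dots,E_r)$ be an exceptional collection on $X$.
\begin{enumerate}
\item Each $i^*E_j$ is spherical, and $i^*L_{E_j}E_{j+1}\simeq T_{i^*E_j}(i^*E_{j+1})$.
\item For $G\in\Perf D$, the isomorphism class of $T_{i^*E_1}\cdots T_{i^*E_r}(G)$ depends only on $G$ and on the subcategory $\cA=\langle E_1,\dots,E_r\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from the triangle
\begin{equation}\label{eq:triangle}
\RHom_X(F,E)^\vee[-2]\to\RHom_X(E,F)\to\RHom_D(i^*E,i^*F)
\end{equation}
given by Serre duality.

For the second, let $N\to i_*G$ be the right projection of $i_*G$ to $\cA$. We claim that the object in question is $\Cone(i^*N\to G)$. Define $N'$ in the same way for $\langle E_2,\dots,E_r\rangle$, and put $G'=\Cone(i^*N'\to G)$. There is a triangle $N'\to N\to V\otimes E_1$ with $V$ a graded vector space, so that
\[
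\Cone(i^*N\to G)\simeq\Cone(V\otimes i^*E_1\to G').
\]
We have $\RHom(i^*E_1,G)=\RHom(E_1,N)$ by adjunction and $\RHom(i^*E_1,i^*N')=\RHom(E_1,N')$ by \eqref{eq:triangle}. Hence the morphism on the right induces $V\simeq\RHom(i^*E_1,G')$, and its cone is $T_{i^*E_1}G'$. The claim follows by induction on $r$.
\end{proof}

Let $\mathbb T$ be a torus with $n$ punctures. Choose disjoint meridians $\mu_1,\dots,\mu_n$, in cyclic order, which cut it into once-punctured annuli. We use the following part of the surface model of $\D(D)$.

\begin{theorem}[{\cite[Theorems A and D, Sections 3--7]{Op}; see also \cite{LP}}]\label{th:Opper}
For a suitable orientation of $\mathbb T$, there is a shift-invariant surjection $\gamma$ from the spherical objects of $\Perf D$ to the non-separating simple closed curves on $\mathbb T$ with the following properties.
\begin{enumerate}
\item $\gamma(G)=\mu_j$ if and only if $G$ is a shift of $\cO_z$ for a point $z\in D_j$ at which $D$ is smooth.
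\item $\gamma(T_GG')=\tau_{\gamma(G)}(\gamma(G'))$.
\item If $\gamma(G)\neq\gamma(G')$, then $\dim\Hom^\bullet(G,G')=I(\gamma(G),\gamma(G'))$.
\item The sheaf $\cO_{D_j}(-1)$ corresponds to a simple arc $\alpha_j$ which joins the two punctures next to $\mu_j$ and meets no other meridian, and $\dim\Hom^\bullet(G,\cO_{D_j}(-1))=I(\gamma(G),\alpha_j)$.
\end{enumerate}
\end{theorem}

For an exceptional object $E$ on $X$ we abbreviate $\gamma(i^*E)$ to $\gamma(E)$.

\begin{corollary}\label{cr:dictionary}
The assignment $(E_j)\mapsto(\gamma(E_j))$ turns mutations into Hurwitz moves. The product $\tau_{\gamma(E_1)}\cdots\tau_{\gamma(E_r)}\in\Mod(\mathbb T)$ depends only on $\langle E_1,\dots,E_r\rangle$.
\end{corollary}

\begin{proof}
Since $n\ge3$, an element of $\Mod(\mathbb T)$ is determined by its action on non-separating curves. Now combine Lemma \ref{lm:restriction} with Theorem \ref{th:Opper} (2).
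\end{proof}

\subsection{Pseudoholomorphic conics}

\begin{theorem}[{\cite[2.4.A]{Gr}; see also \cite[Section 9.4]{MS}}]\label{th:Gromov}
Let $J$ be an almost complex structure on $\PP^1\times\PP^1$, tamed by a K\"ahler form for which the two rulings have equal area.
\begin{enumerate}
\item Through each point there passes a unique $J$-sphere of bidegree $(1,0)$, and a unique one of bidegree $(0,1)$. These \emph{lines} are embedded.
\item A rational $J$-curve of bidegree $(1,1)$ is an embedded sphere or a union of two lines meeting transversally at one point. We call it a \emph{conic}.
\item If $p,q$ do not lie on a line, then there is a unique conic through $p$, $q$ and any third point $z$. It depends on $(J,p,q,z)$ continuously in the Gromov topology, and smoothly where it is irreducible. The irreducible conics through $p,q$ foliate the complement of the reducible ones.
\end{enumerate}
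\end{theorem}

We will construct $J$ by means of the following standard fact.

\begin{lemma}\label{lm:linear}
In a four-dimensional symplectic vector space, fix either no plane, or one symplectic plane, or two symplectic planes meeting transversally and positively. The space of tame complex structures preserving the given planes is non-empty and contractible.
\end{lemma}

\begin{proof}
In the first two cases, the Cayley transform based at a compatible structure of the required kind identifies the space with a convex set.

In the third case write $\omega=\omega_1+\omega_2+C$, where $C$ is a pairing between the two planes. Positivity of the intersection means $\det C<1$, the determinant being taken with respect to $\omega_1,\omega_2$. A pair $(j_1,j_2)$ of positive complex structures on the planes is a point of a product of two hyperbolic planes. In unitary coordinates we have $C(u,v)=\re(auv+bu\bar v)$. Then $j_1\oplus j_2$ is tame if and only if
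\[
|b|^2=\tfrac14\|C\|^2+\tfrac12\det C<1.
\]
The function $\|C\|^2$ of $(j_1,j_2)$ is geodesically convex with infimum $2|\det C|$. So this condition defines a non-empty convex set.
\end{proof}

\section{Destabilizing factorizations into Dehn twists}\label{sc:destab}

Let $A$ be an annulus with a non-empty finite set $P$ of interior marked points. Let $\alpha\subset A\setminus P$ be a simple arc joining the two boundary circles. Our goal is the following.

\begin{theorem}\label{th:destab}
Let $v$ be a simple closed curve meeting $\alpha$ transversally at one point, and let $\psi\in\Mod(A,P)$ be supported away from $\alpha$. Suppose that
\begin{equation}\label{eq:factorization}
\tau_{c_1}\cdots\tau_{c_r}=\tau_v\psi\quad\text{in }\Mod(A,P),
\end{equation}
where no $c_k$ bounds a disc with fewer than two marked points. Then $(c_1,\dots,c_r)$ is Hurwitz equivalent to a tuple in which $r-1$ of the curves are disjoint from $\alpha$.
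\end{theorem}

Forgetting $P$ in \eqref{eq:factorization}, we see that exactly one $c_k$ is homotopic in $A$ to the core. The others bound discs.

For $\eps\ge0$ define a function on $\C^2$ by
\[
W_\eps=xy+\eps(x+y)=(x+\eps)(y+\eps)-\eps^2.
\]
Identify the interior of $A$ with $\{W_0=1\}\simeq\C^*_x$ so that $v$ is the unit circle, $\alpha$ is the negative real axis, and $P=\{e^{a_j^0}\}_j$ for distinct non-zero real numbers $a_j^0$.

By a \emph{section} we mean a smooth section of $W_0$, oriented by $W_0$. We trivialize the end $|x|\gg|y|$ of the fibers by $\arg y$ and the other end by $\arg x$. Then disjoint sections over the unit circle which start and end at $P$ have a monodromy in $\Mod(A,P)$. By the Birman exact sequence, the monodromy determines them up to isotopy relative to the fiber over $1$.

\subsection{A model at infinity}

\begin{lemma}\label{lm:model}
There are disjoint sections $S_j$ over $\{|W_0|\ge1\}$, with monodromy $\tau_v\psi$, which have the following properties.
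\begin{enumerate}
\item $S_j=\{\rho\cdot(x_j(\theta),y_j(\theta))\mid\rho\ge1,\ \theta\in\R/2\pi\Z\}$, where $x_jy_j=e^{i\theta}$ and $x_j(0)=e^{a_j^0}$.
\item For every $\eps\ge0$ the map $W_\eps\colon S_j\to\C$ has positive Jacobian.
\item There is $\eta>0$ such that $|W_\eps|\ge\rho^2+\eta\eps\rho$ on all $S_j$ for all $\eps\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_j^0=1$ if $a_j^0>0$ and $\kappa_j^0=0$ if $a_j^0<0$. For $0\le\theta\le2\pi$ we take
\[
x_j=e^{a_j+i\kappa_j\theta},\qquad y_j=e^{-a_j+i(1-\kappa_j)\theta},
\]
where $(a_j(\theta),\kappa_j(\theta))_j$ is a loop of distinct points in the strip $\R\times[0,1]$, based at $(a_j^0,\kappa_j^0)_j$.

If the loop is constant, then $y_j$ is constant for the points outside $v$ and $x_j$ is constant for those inside. The monodromy is then $\tau_v$ by the Picard--Lefschetz formula. For small $\theta>0$, the strip is embedded in the fiber as a thin sector around the positive real axis. Since $\psi$ is a pure braid in the disc $A\setminus\alpha$, we obtain the monodromy $\tau_v\psi$ by running a suitable loop while $\theta$ is small.

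Parametrize this loop smoothly by $\sigma\in\R$, so that it is constant outside $[0,1]$, and substitute
\[
\sigma=1+\delta\log(\theta/\delta)
\]
for a small $\delta>0$. Then $a_j,\kappa_j$ are constant near $\theta=0$ and for $\theta\ge\delta$. Moreover $\theta a_j'$ and $\theta\kappa_j'$ are $O(\delta)$, where the prime means $d/d\theta$.

Drop the index $j$, and put $m=xy=e^{i\theta}$ and $s=x+y$. We claim that for small $\delta$
\begin{equation}\label{eq:inequalities}
\re(\bar ms)>0,\qquad\im(\bar ms')>0,\qquad\im(\bar ss')>0.
\end{equation}
For $\theta\ge\delta$ the three quantities are $e^{|a|}+e^{-|a|}\cos\theta$, $e^{|a|}$ and $e^{2|a|}+\cos\theta$, which are positive as $a\ne0$. For $\theta\le\delta$ the arguments of $x,y,m,s$ lie in $[0,\theta]$, which gives the first inequality. Also
\[
s'=(a'+i\kappa+i\theta\kappa')x+(-a'+i(1-\kappa)-i\theta\kappa')y.
\]
For $w\in\{m,s\}$, both $\im(\bar wx)$ and $\im(\bar wy)$ are $O(\theta)$. Hence
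\[
\im(\bar ws')=|w|\bigl(\kappa|x|+(1-\kappa)|y|\bigr)+O(\delta),
\]
and the main term has a positive lower bound independent of $\delta$. This proves the claim.

On $S_j$ we have $W_\eps=\rho^2m+\eps\rho s$. Its Jacobian with respect to $(\rho,\theta)$ is
\[
\rho\Bigl(2\rho^2+\eps\rho\bigl(2\im(\bar ms')+\re(\bar ms)\bigr)+\eps^2\im(\bar ss')\Bigr),
\]
and $|W_\eps|\ge\re(\bar mW_\eps)=\rho^2+\eps\rho\re(\bar ms)$. Thus (2) and (3) follow from \eqref{eq:inequalities}.
\end{proof}

\subsection{Realizing the factorization}

We extend the $S_j$ to sections over the whole of $\C$. Choose a distinguished system of $r$ paths from $1$ into the open unit disc, one for each $c_k$, so that the path belonging to the core curve ends at $0$.

Along that path, move the marked points until $c_k$ becomes the circle $|x|=|y|$. Continue them across $W_0^{-1}(0)$ as pieces of lines $x=\text{const}$ or $y=\text{const}$.

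Along each of the other paths, move the marked points until $c_k$ becomes a small round circle. Near the end of the path take the sections to be holomorphic. Let those inside $c_k$ pass through one point with distinct tangent directions, and keep the others disjoint. Call the points so obtained $z_1,\dots,z_{r-1}$.

In both cases the local monodromy is $\tau_{c_k}$. By \eqref{eq:factorization}, the sections over the boundary of a neighborhood of the paths are isotopic to those of Lemma \ref{lm:model}. We use the isotopy to fill in the rest of the disc. We have obtained sections $S_j$ over $\C$ which meet only at the points $z_k$, and whose monodromy factorization is $(c_1,\dots,c_r)$.

Choose $B$ such that $|x|,|y|\le B$ on the parts of the $S_j$ over the closed unit disc, and put
\[
R_\eps=B^2+2B\eps+2.
\]
In the region $\{|W_\eps|\ge R_\eps-1\}$ the sections are those of Lemma \ref{lm:model}. The map $W_\eps\colon S_j\to\C$ is proper of degree one. Hence each level set $\{W_\eps=c\}$ with $|c|\ge R_\eps-1$ meets each $S_j$ exactly once, transversally and positively.

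By Lemma \ref{lm:model} (3), the sets $S_j\cap\{|W_\eps|\le R_\eps\}$ lie in a compact set $K\subset\C^2$ which is independent of $\eps$. Fix $\eps_1$ so large that
\begin{equation}\label{eq:large}
\eps_1^2>R_{\eps_1}\quad\text{and}\quad K\subset\{|x|<\eps_1\}.
\end{equation}

\subsection{Moving the pencil}

\begin{lemma}\label{lm:J}
There is a smooth family $J_\eps$, $0\le\eps\le\eps_1$, of almost complex structures on $\PP^1\times\PP^1$, tamed as in Theorem \ref{th:Gromov}, such that:
\begin{enumerate}
\item $J_\eps$ is standard near the $z_k$ and outside a compact subset of $\C^2$;
\item $S_j\cap\{|W_\eps|\le R_\eps\}$ is $J_\eps$-holomorphic for all $j$;
\item $\{W_\eps=c\}$ is $J_\eps$-holomorphic if $|c|\ge R_\eps-1$, and for every $c$ if $\eps=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=|x|^2+|y|^2+\lambda|xy|^2$. As the $S_j$ are sections of $W_0$, for $\lambda\gg0$ they are symplectic for $dd^c\phi$ near $K$. Let $h=\log((1+|x|^2)(1+|y|^2))$ and choose $a$ with $K\subset\{h<a\}$. On $\{h\le a+2\}$ take the regularized maximum of $\phi$ and $\lambda'(h-a-1)$ for $\lambda'\gg0$, and extend it by the latter function. This is the potential of a K\"ahler form $\omega$ on $\PP^1\times\PP^1$. It gives the two rulings equal area, and it equals $dd^c\phi$ near $K$.

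Near the $z_k$ the standard structure satisfies all the conditions. At any other point, (2) and (3) ask $J_\eps$ to preserve at most two planes, and these are $\omega$-symplectic. Where there are two, they meet transversally and positively. By Lemma \ref{lm:linear} there is no obstruction to choosing tame structures $J_\eps$, first along the $S_j$ and then on a small neighborhood of them. We take $J_\eps$ to be standard outside this neighborhood and away from $K$.
\end{proof}

The two lines at infinity are $J_\eps$-lines. Hence the points $p_\eps=(\infty,-\eps)$ and $q_\eps=(-\eps,\infty)$ do not lie on a common line. Let $\Pi_\eps$ be the set of $J_\eps$-conics through $p_\eps,q_\eps$ other than the union of the lines at infinity. By Theorem \ref{th:Gromov}, the affine parts of its members partition $\C^2$, and exactly one member is reducible.

The closures of the level sets in Lemma \ref{lm:J} (3) belong to $\Pi_\eps$. Consequently all the other members lie in $\{|W_\eps|<R_\eps-1\}$, and $\Pi_0$ is the original pencil $\{W_0=c\}$.

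\begin{lemma}\label{lm:once}
Every member of $\Pi_\eps$ meets every $S_j$ transversally at exactly one point, and is smooth there.
\end{lemma}

\begin{proof}
Since $W_\eps$ is proper on $S_j$, the intersection number of $S_j$ with the member through $z\in\C^2$ is a locally constant function of $z$. It equals $1$ for the level sets with $|c|\ge R_\eps-1$, where the assertion is already known. Any other member meets $S_j$ only where $S_j$ is $J_\eps$-holomorphic. So the assertion follows from the positivity of intersections \cite[Appendix E]{MS}.
\end{proof}

Thus $\Pi_\eps$ is parametrized by the plane $S_1$. Its members carry the marked points $p_\eps,q_\eps$ and their intersections with the $S_j$. They form a locally trivial family of marked spheres, except at the reducible member $b_0(\eps)$ and at the members $b_k(\eps)$ through the points $z_k$. The points $b_0(\eps),\dots,b_{r-1}(\eps)\in S_1$ depend continuously on $\eps$.

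Take $\{W_\eps=c_*\}$ as the base fiber, for a fixed real $c_*>\eps_1^2$. For any real $c\ge R_\eps$, the marked points of $\{W_\eps=c\}$ in $\C^2$ lie on the rays $\theta=0$, hence in the positive real quadrant. The real branch $x,y<-\eps$ of this conic therefore avoids them. As $c$ and $\eps$ vary, these fibers are all identified with $(A,P)$, and this branch is identified with $\alpha$.

\begin{lemma}\label{lm:invariance}
The Hurwitz class of the monodromy factorization of $\Pi_\eps$ is well defined and independent of $\eps$.
\end{lemma}

\begin{proof}
The only issue is that some of the $b_k(\eps)$ may coincide. Suppose that a member $\Gamma\in\Pi_\eps$ equals $b_k(\eps)$ exactly for $k\in L$. The points $z_k$, and the node of $\Gamma$ if $0\in L$, are distinct by Lemma \ref{lm:once}. Choose small disjoint balls around them.

Consider the members near $\Gamma$ of the pencils $\Pi_{\eps'}$ with $\eps'$ near $\eps$. Outside the balls they form a trivial family. In the ball around $z_k$ they are discs, whose marked points collide only at $b_k(\eps')$. The sections through $z_k$ have distinct complex tangent lines, transverse to the conic. So the monodromy around $b_k(\eps')$ is the right-handed twist about the boundary of the disc. In the ball around the node, the members other than $b_0(\eps')$ are annuli, so the monodromy is a power of the twist about the core. The exponent is locally constant in $\eps$ and equals $1$ for $\eps=0$.

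Hence a small disc around $\Gamma$ contributes the same disjoint curves, indexed by $L$, for all $\eps'$ near $\eps$ and all choices of paths. Only their order can vary, and disjoint curves are permuted by Hurwitz moves. This also defines the factorization when some of the $b_k$ coincide, and shows that its Hurwitz class is locally constant.
\end{proof}

\subsection{Proof of Theorem \ref{th:destab}}

Let $\eps=\eps_1$, and let $\Delta\subset\Pi_\eps$ be the disc bounded by the level sets $\{W_\eps=c\}$ with $|c|=R_\eps$. It contains $b_1,\dots,b_{r-1}$. By \eqref{eq:large} the reducible member is the level set $c=-\eps^2$, which is outside $\Delta$.

Choose a distinguished system in which $r-1$ paths run along the real axis from $c_*$ to $R_\eps$ and then stay in $\Delta$. Let $d_1,\dots,d_{r-1}$ be the corresponding curves; they bound discs in $A$. By Lemma \ref{lm:invariance} it suffices to show that they are disjoint from $\alpha$.

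For $|c|=R_\eps$ consider the arc
\[
\alpha_c=\bigl\{(x+\eps,\ y+\eps)=-\sqrt{c+\eps^2}\,(u,u^{-1})\ \big|\ u>0\bigr\}\subset\{W_\eps=c\},
\]
where the square root has positive real part. On this arc $\re x<-\eps$, so it avoids the marked points by \eqref{eq:large}. These arcs form a closed family along $\partial\Delta$, and $\alpha_{R_\eps}=\alpha$. Therefore $\psi'=\tau_{d_1}\cdots\tau_{d_{r-1}}$ preserves $\alpha$ up to twisting at its ends. That is,
\[
\psi'=\psi''\tau_{\partial_1}^{k}\tau_{\partial_2}^{l}\quad\text{in }\Mod(A,P),
\]
where $\psi''$ is supported away from $\alpha$ and $\partial_1,\partial_2$ are the boundary circles.

Forget all marked points but one. Then $\psi'$ and $\psi''$ become trivial, while the two boundary twists still generate $\Z^2$. Hence $k=l=0$, and $\psi'$ fixes $\alpha$ relative to its endpoints.

A right-handed twist $\tau_d$ moves every arc weakly to the right, and strictly so unless the arc can be made disjoint from $d$ (see \cite{HKM}). Applying the factors of $\psi'$ to $\alpha$ one after another, we conclude that every $d_k$ is disjoint from $\alpha$. \qed

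\section{Braid group acts transitively on the set of full exceptional collections}\label{sc:transitive}

We prove Theorem \ref{th:main} by induction on the number $r$ of blowups. The case $r\le1$ is clear.

\begin{step}
We reduce to a toric surface. The category $\cN_f$ is the orthogonal direct sum of its parts supported over the fundamental points of $f$. An exceptional object lies in one summand, and mutations exchange orthogonal objects. So we may assume that there is one fundamental point.

The category $\cN_f$ depends only on the formal neighborhood of the exceptional locus \cite{Or2}. Hence we may assume that $Y=\PP^2$ and that $f$ is toric, with a torus fixed point $o$ as its fundamental point.

Let $\pi\colon X\to X'$ be the last blowup and $e\subset D$ its exceptional curve, and write $f=f'\pi$. Then
\begin{equation}\label{eq:sod}
\cN_f=\langle\cO_e(-1),\ \pi^*\cN_{f'}\rangle.
\end{equation}
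Fix a full exceptional collection $(F_2,\dots,F_r)$ of $\pi^*\cN_{f'}$, and put $F_1=\cO_e(-1)$. Let $(E_1,\dots,E_r)$ be an arbitrary full exceptional collection of $\cN_f$.
\end{step}

\begin{step}
We pass from the torus to an annulus. Let $\mu$ be the meridian belonging to the coordinate line which does not contain $o$. An exceptional object $E\in\cN_f$ is supported away from this line. By Theorem \ref{th:Opper} (1) and (3), the curve $\gamma(E)$ is disjoint from $\mu$ and different from it.

Cut $\mathbb T$ along $\mu$ and cap off the two boundary circles by discs with punctures $0$ and $\infty$. We obtain a punctured sphere $\mathbb S$. Since $\gamma(E)$ is non-separating in $\mathbb T$, it separates $0$ from $\infty$. Since $\gamma(E)\ne\mu$, each of its sides contains at least two punctures. Corollary \ref{cr:dictionary} and the cutting homomorphism \cite[Proposition 3.20]{FM} give
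\begin{equation}\label{eq:sphere}
\tau_{\gamma(E_1)}\cdots\tau_{\gamma(E_r)}=\tau_{\gamma(F_1)}\cdots\tau_{\gamma(F_r)}\quad\text{in }\Mod(\mathbb S).
\end{equation}

Let $\alpha$ be the arc which Theorem \ref{th:Opper} (4) attaches to the component $e$, and let $p,q$ be its ends. By adjunction,
\begin{equation}\label{eq:arc}
I(\gamma(E),\alpha)=\dim\Hom_X^\bullet(E,\cO_e(-1)).
\end{equation}
In particular $v=\gamma(F_1)$ meets $\alpha$ once, and $\gamma(F_2),\dots,\gamma(F_r)$ are disjoint from $\alpha$. Replace $p,q$ by boundary circles $\partial_1,\partial_2$. This turns $\mathbb S$ into an annulus $A$, whose set $P$ of marked points consists of the remaining punctures.
\end{step}

\begin{step}
We show that \eqref{eq:sphere} holds in $\Mod(A,P)$.

On $K_0(\cN_f)$ we have $\chi(E,F)=-c_1(E)\cdot c_1(F)$. The pullbacks of the sheaves $\cO(-1)$ on the $r$ successive exceptional curves form an orthonormal basis for this form. The classes $[E_k]$ form an orthonormal basis too, so the two bases agree up to order and signs. Hence $\chi(E_k,\cO_e(-1))$ is odd for exactly one $k$. By \eqref{eq:arc}, exactly one $\gamma(E_k)$ separates $p$ from $q$, and the others bound discs in $A$.

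In $\Mod(A,P)$ the two sides of \eqref{eq:sphere} differ by a central element $\tau_{\partial_1}^k\tau_{\partial_2}^l$. Forget all marked points except one point $w$. Then each side becomes $\tau_{\partial_1}$ or $\tau_{\partial_2}$. Since $v$ separates $0$ from $\infty$, the right-hand side takes different values for $w=0$ and $w=\infty$. Therefore
\[
(k,l)\in\{(0,0),(1,-1)\}\cap\{(0,0),(-1,1)\},
\]
so that $k=l=0$.
\end{step}

\begin{step}
Now Theorem \ref{th:destab} applies, with $\psi=\tau_{\gamma(F_2)}\cdots\tau_{\gamma(F_r)}$. By Corollary \ref{cr:dictionary}, the Hurwitz moves which it provides are induced by mutations. So by \eqref{eq:arc} we may assume that $r-1$ of the objects $E_k$ satisfy $\Hom^\bullet(E_k,\cO_e(-1))=0$. Moving the remaining object to the front by left mutations, we may assume that these are $E_2,\dots,E_r$.

Then $\cO_e(-1)$ lies in the right orthogonal of $\langle E_2,\dots,E_r\rangle$ in $\cN_f$, which is $\langle E_1\rangle$. Thus $E_1$ is a shift of $F_1$. By \eqref{eq:sod}, $(E_2,\dots,E_r)$ is a full exceptional collection of $\pi^*\cN_{f'}$. By the induction hypothesis it is related to $(F_2,\dots,F_r)$ by mutations and shifts. This proves Theorem \ref{th:main}. \qed
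\end{step}

\begin{proof}[Proof of Corollary \ref{cr:global}]
Move the members which do not belong to the pulled back collection to the front by left mutations. They then form a full exceptional collection of $\cN_f$. Apply Theorem \ref{th:main} to them and Theorem \ref{th:known} to the rest.
\end{proof}

\end{document}
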